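\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\BAIRE{\mathtt{BAIRE}}
\def\MEAS{\mathtt{MEASURE}}
\def\FIID{\mathtt{FIID}}
\def\FFIID{\mathtt{FFIID}}

\begin{document}
\title{Coding radii for subshifts of finite type on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study how large the coding radius of a finitary factor of iid must be when the factor takes values in a given subshift of finite type. For every $d\geq 2$ and every computable, nondecreasing, unbounded function $g$, we construct a subshift of finite type on $\Z^d$ which admits finitary factors of iid, but only ones whose coding radius $R$ satisfies $\E g(R)=\infty$. In particular all moments of $R$ can be forced to be infinite, which answers a question of Holroyd, Schramm and Wilson. We also show that finitary solvability and Baire measurable solvability are incomparable on $\Z^d$, which answers a question of Berlow, Bernshteyn, Lyons and Weilacher.
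\end{abstract}

\maketitle

\section{Introduction}

A subshift of finite type, or equivalently a locally checkable labelling problem, imposes finitely many local constraints on a labelling of $\Z^d$. Descriptive combinatorics, which goes back to Kechris, Solecki and Todorcevic \cite{KST}, asks whether such constraints can be met in a definable way on a free action. Holroyd, Schramm and Wilson \cite{HSW} began the study of a probabilistic counterpart. Here each vertex receives an independent random input, and must find its label after looking at the inputs within a finite random distance $R$. Such a rule is called a \emph{finitary factor of iid}, and $R$ is its \emph{coding radius}.

On $\Z$ there is essentially one level of difficulty. If a subshift of finite type admits a finitary factor of iid, then it admits one for which $\P(R>r)$ decays like the reciprocal of a tower function \cite[Theorem 3]{HSW}. Moreover, Greb\'{\i}k and Rozho\v{n} \cite{GRpaths} showed that continuous, Borel, measurable, Baire measurable and finitary solvability all coincide. Gao, Jiang and Wang \cite[Theorem 2.2]{GJW} recently gave a short proof of the Borel case. By Baire category, a solution must repeat one and the same pattern at two coprime distances $p$ and $q$, and this is the hypothesis of the Two-Tiles Theorem of Gao, Jackson, Krohne and Seward \cite{GJKS}.

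In higher dimensions heavier tails occur. For instance, for $d\geq2$ the best tail for proper $3$-colorings of $\Z^d$ is a power law \cite[Theorem 2]{HSW}. The paper \cite{HSW} ends with four open problems about the possible tails. Three of them were answered by Greb\'{\i}k and Rozho\v{n} \cite{GRgrids}. They also proved that every problem with a so-called toast algorithm can be solved with $\P(R>r)\leq r^{-1+o(1)}$, and that this is optimal for $3$-colorings. To our knowledge, no subshift of finite type was known to force a heavier tail. The remaining problem, \cite[Open Problem (iv)]{HSW}, asks whether some subshift of finite type admits a finitary factor of iid, but only with all moments of $R$ infinite.

In this paper we answer this question affirmatively, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let $g\colon\N\to\N$ be computable, nondecreasing and unbounded. Then there is a subshift of finite type $X$ on $\Z^d$ for which the following hold.
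\begin{enumerate}
\item[\rm (1)] There is a finitary factor of iid with values in $X$.
\item[\rm (2)] For every such factor, $\limsup_{r\to\infty}g(r)\P(R>r)=\infty$. In particular, $\E g(R)=\infty$.
\item[\rm (3)] There is a free action of $\Z^d$ by rotations of the circle which has no Baire measurable equivariant map into $X$.
\end{enumerate}
\end{theorem}

Taking $g(r)=\lfloor\log_2(r+1)\rfloor$ gives $\E R^\alpha=\infty$ for all $\alpha>0$.

Part (3) bears on a second question. Following Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW}, let $\BAIRE$ be the class of subshifts of finite type on $\Z^d$ that receive a Baire measurable equivariant map from every free Borel action on a Polish space. The class $\MEAS$ is defined similarly with standard probability spaces and measurable maps. Let $\FIID$ and $\FFIID$ consist of the subshifts of finite type that admit a factor of iid and a finitary factor of iid, respectively. Thus $\MEAS\cup\FFIID\subseteq\FIID$. For $d\geq 2$ it is shown in \cite{BBLW} that $\MEAS$ is contained in neither $\BAIRE$ nor $\FFIID$, and it is left open whether either of the last two classes contains the other. Theorem~\ref{thm:main} rules out one inclusion, and the following rules out the other.

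\begin{theorem}\label{thm:Y}
For every $d\geq 2$ there is a subshift of finite type $Y\in\BAIRE$ on $\Z^d$ which admits no factor of iid.
\end{theorem}

Together with \cite{BBLW}, these theorems show that for $d\geq2$ the class $\BAIRE$ is incomparable with each of $\MEAS$, $\FIID$ and $\FFIID$. The following table compares the two situations.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $d=1$ & $d\geq 2$\\
\hline\hline
in $\FFIID$, some moment of $R$ can be finite & yes \cite{HSW} & no (Theorem~\ref{thm:main})\\
\hline
$\FFIID\subseteq\BAIRE$ & yes \cite{GRpaths} & no (Theorem~\ref{thm:main})\\
\hline
$\BAIRE\subseteq\FFIID$ & yes \cite{GRpaths} & no (Theorem~\ref{thm:Y})\\
\hline
$\BAIRE\subseteq\MEAS$ & yes \cite{GRpaths} & no (Theorem~\ref{thm:Y})\\
\hline
$\MEAS\subseteq\BAIRE$ & yes \cite{GRpaths} & no \cite{BBLW}\\
\hline
\end{tabular}
\end{center}
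\medskip

The last step of our lower bounds resembles the idea behind \cite[Theorems 2.2 and 3.4]{GJW}: a solution must repeat its patterns at all large distances, whereas a rigid coloring cannot do so at both $p$ and $p+1$. We make this step quantitative, and design $X$ so that its points are almost rigid over enormous ranges of scales. A point of $X$ is a checkerboard coloring whose phase may change across certain walls. Group elements written on the edges force the regions inside the walls to be thick, and force their widths to lie in a very sparse set.

Several other ingredients are borrowed. Combining a $2$-coloring with locally checkable boundaries of finite regions is the method of \cite{BBLW}, where the regions are rectangles. Building a solution along nested regions is the toast method (see, e.g., \cite{CM,GRgrids,HSW}). Constraining a region through its boundary word in a group goes back to Conway and Lagarias \cite{CL}. The subshift $Y$ is a regularity condition on the height function of a $3$-coloring, an object also used in \cite{HSW}.

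We do not know whether a single subshift of finite type satisfies (1) and (2) for all computable $g$ at once.

The paper proceeds as follows. Section~\ref{sec:2} contains preliminaries and the quantitative two-tiles argument. In Section~\ref{sec:3} we define $X$ and analyze its points. In Section~\ref{sec:4} we prove parts (2) and (3) of Theorem~\ref{thm:main}, in Section~\ref{sec:5} we prove part (1), and in Section~\ref{sec:6} we prove Theorem~\ref{thm:Y}.

\section{Finitary factors and the two-tiles argument}\label{sec:2}

\subsection{Preliminaries}
Until Section~\ref{sec:6}, distances are measured in the supremum norm $|\cdot|$. A \emph{subshift of finite type} is the set $X\subseteq A^{\Z^d}$ of all labellings by a finite alphabet $A$ that avoid a given finite list of finite patterns. A \emph{factor of iid} with values in $X$ is a measurable, translation equivariant function $\varphi$ of an iid family $\omega=(\omega_v)_{v\in\Z^d}$ such that $\varphi(\omega)\in X$ almost surely. Its \emph{coding radius} $R$ is the least $r$ such that the restriction of $\omega$ to $[-r,r]^d$ determines $\varphi(\omega)(0)$. It is \emph{finitary} if $R<\infty$ almost surely. (The $\ell^1$-balls used in \cite{HSW} can only increase $R$.)

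Both of our subshifts will be defined on $\Z^2$. For $d>2$ we impose the same rules on each coset of $\Z^2\times\{0\}^{d-2}$. Solutions can then be built separately on each coset, so it suffices to construct them for $d=2$.

We use the \emph{mass transport principle}: if mass is sent between vertices by a measurable equivariant rule in a translation invariant random configuration, then the expected masses sent and received by a vertex are equal.

\subsection{A quantitative two-tiles argument}

\begin{lemma}\label{lem:two}
Let $\varphi$ be a finitary factor of iid on $\Z^d$. For $s\in\Z$, let $\xi_s\in\{0,1\}$ be obtained by applying one fixed function to the pattern of $\varphi(\omega)$ on $se_1+[-N,N]^d$. Then for every $r\geq N$,
$$4(2N+1)^d\,\P(R>r)\geq 1-(8r+5)\,\P(\xi_0=\xi_1).$$
\end{lemma}

\begin{proof}
Let $p=4r+2$, $q=p+1$ and $\varepsilon=\P(\xi_0=\xi_1)$. Since $p$ is even and $q$ is odd,
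$$\P(\xi_0=\xi_p)-\P(\xi_0=\xi_q)\geq (1-p\varepsilon)-q\varepsilon.$$
Let $\xi'_s=\xi_s$ if every vertex of $se_1+[-N,N]^d$ has coding radius at most $r$, and let $\xi'_s=0$ otherwise. Then $\xi'_s$ depends only on the inputs within distance $2r$ of $se_1$. Hence each of $\xi'_p$ and $\xi'_q$ is independent of $\xi'_0$, and so $\P(\xi'_0=\xi'_p)=\P(\xi'_0=\xi'_q)$. The lemma follows because $\P(\xi_s\neq\xi'_s)\leq(2N+1)^d\P(R>r)$.
\end{proof}

\subsection{A sparse set of words}
For a finite alphabet $\Delta$, let $\F$ be the free group on $\Delta$, with identity $1$, and let $\Sigma=(\Delta\cup\{1\})^2$. For a word $w$ over $\Sigma$, let $\alpha(w),\beta(w)\in\F$ be the products of the first and of the second coordinates of its letters. The next lemma is the usual encoding of computations in Post's correspondence problem.

\begin{lemma}\label{lem:words}
Let $f\colon\N\to\N$ be computable and nondecreasing, with $f(k)\geq 2k$. Then there are $\Delta$, a regular language $W$ over $\Sigma$, and a letter $\iota\in\Sigma$ such that the words $w\in W$ with $\alpha(w)=\beta(w)$ can be listed as $w_1,w_2,\dots$, where
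\begin{enumerate}
\item[\rm (a)] $\iota$ occurs in $w_m$ exactly in the positions $2,\dots,m+1$;
\item[\rm (b)] the length $k_m$ of $w_m$ satisfies $k_{m+1}\geq f(k_m)$ and $k_m\geq 2^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic Turing machine with a single one-sided tape which halts on each input $\mathsf{x}^m$, $m\geq 1$, after $T(m)$ steps, where
$$T(m+1)\geq f\big((T(m)+m+3)^2\big).$$
It exists by the recursion theorem: on input $\mathsf{x}^{m+1}$ it simulates itself on $\mathsf{x}^m$, computes the right-hand side, and waits that long. Write configurations as words containing one state letter, and append one blank at each step. Let $C'$ be the successor of a nonhalting configuration $C$.

For words $u,u'$, let $[u,u']$ be the word of pairs obtained by padding the shorter one at its end with $1$'s. Let $W$ consist of all words
$$[\varnothing,q_0\mathsf{x}^m\#]\,[C_1\#,C_1'\#]\cdots[C_s\#,C_s'\#]\,[C\#,\varnothing],$$
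where $m\geq1$, $q_0$ is the initial state, the $C_i$ are arbitrary nonhalting configurations, and $C$ is an arbitrary halting one. Since $C_i'$ is obtained from $C_i$ by a local change, $W$ is regular. Such a word satisfies $\alpha(w)=\beta(w)$ exactly when $C_1,\dots,C_s,C$ is the computation on $\mathsf{x}^m$. This defines $w_m$, and $T(m)\leq k_m\leq(T(m)+m+3)^2$. Thus (b) holds, and (a) holds with $\iota=(1,\mathsf{x})$.
\end{proof}

For the proof of Theorem~\ref{thm:main}, fix $d$ and $g$. Let $r_k$ be the least $r\geq 2^{k+1}$ with $g(r)\geq 2^{(d+1)k}$. We apply Lemma~\ref{lem:words} to $f(k)=r_k^2$ and keep its notation.

\section{The subshift $X$}\label{sec:3}

\subsection{The local rules}
Let $B=\Z[1/2]\rtimes\Z$ be the Baumslag--Solitar group, with multiplication
$$(u,M)(u',M')=(u+2^Mu',M+M').$$
Let $a=(1,0)$ and $t=(0,1)$. Note that $t^kat^{-k'}=(2^k,k-k')$. Let
$$G=B\times B\times\F\times\F.$$
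Let $E\subseteq G$ be the finite set of elements whose $\F$-coordinates have length at most $1$ and whose $B$-coordinates $(u,M)$ satisfy $2u\in\Z$, $|u|\leq C_0$ and $|M|\leq 1$. Here $C_0\geq1$ is an absolute constant, which is fixed in the proof of Lemma~\ref{lem:psi}.

We regard $\Z^2$ as the vertex set of the square grid in the plane. Edges and squares are closed unit edges and squares of this grid, and a \emph{column} is a strip $[x,x+1]\times\mathbb{R}$ with $x\in\Z$. A point of $X$ gives each square a color in $\{0,1\}$ and each edge a label in $E$. The label is read when the edge is traversed rightwards or upwards, and its inverse is read in the opposite direction. In addition, some edges are \emph{wall edges}, and each of these has an orientation. There are four rules, of which the first is geometric.

\begin{enumerate}
\item[(R1)] Each vertex meets either no wall edge, or exactly one incoming and one outgoing wall edge. No two consecutive wall edges are vertical. No three consecutive wall edges point (right, down, left) or (left, up, right).
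\end{enumerate}

The resulting disjoint curves are the \emph{walls}. The middle edge of a triple (left, down, right) is a \emph{left tip}, and that of a triple (right, up, left) is a \emph{right tip}. The tips cut the walls into \emph{arcs}. An arc is \emph{lower} if its horizontal edges point right, and \emph{upper} if they point left. The \emph{outer square} of a wall edge is the square on its right-hand side.

\begin{enumerate}
\item[(R2)] Two squares that share an edge have different colors, unless that edge is a wall edge.
\item[(R3)] The product of the labels read around any square is $1$. Here a wall edge is read as $1$, instead of by its label, by its outer square.
\item[(R4)] Vertical wall edges have label $1$. Horizontal edges have labels of the form $(a,*,1,1)$ on lower arcs and $(*,a,*,*)$ on upper arcs. List the starred coordinates along an arc from left to right, omitting the edges on which they are all trivial. On a lower arc the list has the form
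$$t,\dots,t,\ a,\ t^{-1},\dots,t^{-1}.$$
On an upper arc it has the form
$$(t,\alpha(s_1),\beta(s_1)),\ \dots,\ (t,\alpha(s_k),\beta(s_k)),\ (a,1,1)$$
with $s_1\cdots s_k\in W$, followed by any sequence of entries $(t^{-1},1,1)$ and $(1,b^{-1},b^{-1})$, $b\in\Delta$. Moreover, no vertical edge of the arc lies between two edges with $s_i=\iota$.
\end{enumerate}

Rule (R4) asks that the sequence of edges of an arc belong to a regular language. We make it local by writing the states of a finite automaton on the vertices of the arc. We require legal transitions, the initial state at a left tip, and an accepting state at a right tip. We take automata in which every state lies on an accepting run. Consequently, on an infinite arc the labels still have the forms $(a,*,1,1)$ or $(*,a,*,*)$, and the starred $B$-coordinate lies in $\langle t\rangle$ with at most one exception.

Storing the data of each edge and square at its lower left vertex, we obtain a subshift of finite type $X$.

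\subsection{The structure of the walls}

\begin{lemma}\label{lem:walls}
Every wall is a bi-infinite arc, or an infinite wall with exactly one tip, or a closed curve consisting of two tips, a lower arc, and an upper arc lying above it.
\end{lemma}

\begin{proof}
In each column, list the horizontal wall edges from bottom to top, writing an opening bracket for a lower edge and a closing bracket for an upper edge. When we pass to the next column on the right, the order of the continuing arcs is preserved. Right tips delete adjacent pairs $(\,)$, and left tips insert such pairs.

Consider the two arcs that start at a left tip. As long as both continue, the word strictly between them is balanced. A nonempty balanced word begins with an opening bracket and ends with a closing one. Hence each of the two arcs can only end together with the other. So they meet at a right tip or both continue forever. The same argument applies from right to left.
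\end{proof}

The closed region bounded by a finite wall is called a \emph{lens}. The outer squares of its wall lie outside it. Any two lenses are disjoint or nested. An arc moves by at most one unit vertically between consecutive columns, so a lens of width $n$ has diameter $n$ and at most $4n$ wall edges. An \emph{own edge} of a lens is an edge contained in it and in no smaller lens.

To \emph{erase} a lens is to give the label $1$ to all edges contained in it, and to delete all walls contained in it, including its own. This does not change what the squares outside the lens read. Thus (R3) survives the erasure of any family of disjoint lenses.

\begin{lemma}\label{lem:rank}
There is $c>0$ such that for every lens $K$ there is a number $m$, called the \emph{rank} of $K$, with the following properties.
\begin{enumerate}
\item[\rm (a)] The width of $K$ is $n=2^{k_m}$.
\item[\rm (b)] The wall of $K$ contains a horizontal segment of length $m$.
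\item[\rm (c)] $K$ has at least $cnk_m$ own edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the tips of $K$ have abscissas $0$ and $n$. Erase the maximal lenses strictly inside $K$. Now all squares of $K$ read the actual labels. Since $K$ is a disc, (R3) gives a map $\psi$ from the vertices of $K$ to $G$, equal to $1$ on the left tip, such that the label read from $v$ to $v'$ is $\psi(v)^{-1}\psi(v')$. In particular the two arcs have the same product.

Let $w\in W$, of length $k$, be the word on the upper arc. The first $B$-coordinate gives $a^n=t^kat^{-k'}$ for some $k'$, so $n=2^k$. The two $\F$-coordinates give $\alpha(w)z=1=\beta(w)z$ for some $z\in\F$. Hence $w=w_m$ for some $m$. This proves (a), and (b) follows from the last clause of (R4).

Let $x\in[n/4,3n/4]$ be an integer. At abscissa $x$, the first $B$-coordinate of $\psi$ is $(x,0)$ on the lower arc, and has the form $(0,M)$ or $(n,M)$ on the upper arc. So the product $(u,M)$ along a vertical segment in $K$ joining the arcs has $|u|\geq n/4$. If this segment has $\ell$ own edges, then at most $\ell$ factors are nontrivial, and $|u|\leq C_02^\ell$. Thus $\ell\geq k-2-\log_2C_0$. Summing over $x$ gives (c) for large $k$. For bounded $k$ the wall edges suffice.
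\end{proof}

\begin{lemma}\label{lem:finite}
Under any translation invariant probability measure on $X$, almost surely all walls are finite. Moreover, the probability that a given edge is on the wall of a lens of rank greater than $m$ is at most $8/(ck_{m+1})$.
\end{lemma}

\begin{proof}
An equivariant rule almost surely cannot select a nonempty finite set of vertices of an infinite wall. Otherwise each vertex of the wall could spread a unit mass over this set, contradicting the mass transport principle. In particular, almost surely no infinite wall has a tip.

Suppose $\gamma$ is a bi-infinite lower arc. By Poincar\'e recurrence in the vertical direction, almost surely there is a next bi-infinite arc $\gamma'$ above $\gamma$. For $x\in\Z$, let $I_x$ be the shortest vertical segment at abscissa $x$ joining $\gamma$ to $\gamma'$. By the preceding paragraph, almost surely the length of $I_x$ attains its minimum for infinitely many $x$.

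Only finitely many walls meet each $I_x$, so each lens between $\gamma$ and $\gamma'$ lies in a maximal one. Erase these. Consider the first $B$-coordinates of the labels, as read by the squares of the strip between $\gamma$ and $\gamma'$. Their product along any closed path in the strip is $1$. Every horizontal edge of $\gamma$ is read as $a$. Every edge of $\gamma'$, with at most one exception, is read as an element of $\langle t\rangle$: this is (R4) if $\gamma'$ is upper, and if $\gamma'$ is lower its edges are read as $1$.

The product along $I_x$ has the same value $b$ for infinitely many $x$. Choose two such $x<x'$ on the same side of the exceptional edge. Then $a^{x'-x}=bt^sb^{-1}$ for some $s$. Projecting $B$ onto $\Z$ gives $s=0$, so $a^{x'-x}=1$, a contradiction. A bi-infinite upper arc is excluded in the same way, using the next bi-infinite arc below it and the second $B$-coordinate.

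Finally, let every wall edge of a lens of rank greater than $m$ spread a unit mass uniformly over the own edges of that lens. An edge is an own edge of at most one lens, so by Lemma~\ref{lem:rank} it receives at most $4/(ck_{m+1})$. There are two edges per vertex, and the mass transport principle gives the stated bound.
\end{proof}

\section{Lower bounds for $X$}\label{sec:4}

The color changes an even number of times around any vertex. So by (R2), either all edges of a wall separate squares of equal colors, or none do. In the first case we call the wall, and the lens it bounds if it is finite, \emph{reversing}. For a square $Q$, let $\xi^m(Q)$ be the sum modulo $2$ of the color of $Q$ and the number of reversing lenses of rank at most $m$ that contain $Q$. With $n=2^{k_m}$, we have the following.
\begin{enumerate}
\item[(i)] $\xi^m(Q)$ is determined by the pattern within distance $2n$ of the lower left vertex of $Q$.
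\item[(ii)] $\xi^m$ takes different values on two squares that share an edge, unless this edge is on an infinite wall or on the wall of a lens of rank greater than $m$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Consider a finitary factor of iid with values in $X$. If $d>2$, we define $\xi^m$ from its restriction to $\Z^2\times\{0\}^{d-2}$, whose law is $\Z^2$-invariant. Let $k=k_m$, $n=2^k$, $N=2n$ and $r=r_k\geq N$. Let $\xi_s$ be the value of $\xi^m$ on the square with lower left vertex $se_1$. By (ii) and Lemma~\ref{lem:finite},
$$\P(\xi_0=\xi_1)\leq\frac{8}{ck_{m+1}}\leq\frac{8}{cr^2}.$$
So for all large $m$, (i) and Lemma~\ref{lem:two} give $\P(R>r)\geq\frac18(4n+1)^{-d}$. Since $g(r)\geq n^{d+1}$, the product $g(r)\P(R>r)$ tends to infinity with $m$. Finally, $\E g(R)\geq g(r)\P(R>r)$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
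Let $e_i$ act on $\mathbb{R}/\Z$ by adding $\theta_i$, where $1,\theta_1,\dots,\theta_d$ are rationally independent. By restricting to $\Z^2$ we may assume $d=2$. Suppose $\varphi\colon\mathbb{R}/\Z\to X$ is Baire measurable and equivariant. As in \cite{GJW}, there is an invariant comeager set $D$ on which $\varphi$ is continuous. Let $Z$ be the closure of $\varphi(D)$.

Consider a finite pattern that occurs in some point of $Z$. There is a nonempty open interval $U$ such that $\varphi(z)$ shows this pattern at the origin for all $z\in U\cap D$. The rotation by $2\theta_1$ is minimal. Hence, in every point of $\varphi(D)$, the pattern occurs along every progression $v+2\Z e_1$, with gaps bounded in terms of $U$ only. The same then holds in every point of $Z$.

The compact invariant set $Z$ carries an invariant probability measure. By Lemma~\ref{lem:finite}, some $\eta\in Z$ has only finite walls. Some horizontal edge of $\eta$ is therefore not a wall edge, and such edges occur with uniformly bounded gaps on all horizontal lines of $\eta$. By Lemma~\ref{lem:rank} (b), the ranks of the lenses of $\eta$ are bounded by some $m$. By (ii), $\xi^m$ is a proper $2$-coloring of the squares in $\eta$. However, the pattern that determines $\xi^m$ at the origin recurs in $\eta$ at an odd horizontal distance. This is a contradiction.
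\end{proof}

\section{A finitary factor with values in $X$}\label{sec:5}

In this section we prove Theorem~\ref{thm:main} (1) for $d=2$. The proof has three parts. We first place the lenses, then label the inside of one lens, and finally assemble the factor.

\subsection{Placing the lenses}
The lenses of \emph{level} $j\geq1$ will have rank $m_j$. Put
$$n_j=2^{k_{m_j}},\qquad \sigma_j=20^{-j},\qquad h_j=\sigma_jn_j,$$
and $n_0=\sigma_0=1$. When $j$ is fixed we write $m,k,n,\sigma,h$ for $m_j,k_{m_j},n_j,\sigma_j,h_j$. Since $n=2^k$ and $k\geq 2^m$, we can choose the $m_j$ inductively so large that
\begin{equation}\label{eq:par}
m\geq 100\sum_{0\leq i<j}n_i,\qquad m\geq 1/\sigma,\qquad h\geq1000m^2k\sqrt n,\qquad \sqrt n\geq j2^{4000m^4}.
\end{equation}
Let $P_j(z,b)=z+[-bn,bn]\times[-bh,bh]$.

The iid input declares each vertex \emph{$j$-active} with probability $p_j=1/(n_jh_j)$, independently for all vertices and all $j$. A vertex $c$ is \emph{$j$-clear} if for no $i<j$ is there an $i$-active vertex within distance $20m^2$ of either of the points $c\pm(n/2,0)$. Suppose $z$ is $j$-active and is the only $j$-active vertex in $P_j(z,40)$. Its \emph{candidates} are the vertices $z+(0,50m^2s)$ with $s\in\N$ and $50m^2s\leq h/20$. The lowest $j$-clear candidate, if there is one, is called a \emph{$j$-center}. Distinct $j$-centers $c,c'$ satisfy
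\begin{equation}\label{eq:sep}
c'\notin P_j(c,30).
\end{equation}

When working with a $j$-center $c$, we use coordinates in which $c=(n/2,0)$, and we let
$$\delta(x)=\min\{x,n-x\},\qquad H(x)=\min\{\delta(x)/2,\,3m^2\}+\sigma\max\{0,\,\delta(x)-10m^2\}.$$

\begin{lemma}\label{lem:shape}
To each $j$-center $c$ one can equivariantly assign a region $K$, bounded by a closed curve satisfying {\rm (R1)} with tips at abscissas $0$ and $n$, so that the following hold.
\begin{enumerate}
\item[\rm (a)] Each vertex $(x,y)$ of the upper arc has $y\geq1$, and each vertex of the lower arc has $y\leq0$. In both cases $\big||y|-H(x)\big|$ is at most $m$, and it is at most $2$ if $\delta(x)\leq 10m^2$. The upper arc is horizontal over $[7m^2,9m^2]$.
\item[\rm (b)] For every $i$-center $c'$ with $i<j$, the boundary of $K$ is at distance at least $h_i$ from $P_i(c',1)$.
\item[\rm (c)] $K$ is determined by the inputs within a distance of $c$ that depends only on $j$.
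\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\phi=H$ on $[0,n]$ and modify it in stages $i=j-1,\dots,1$. Before stage $i$, the function $\phi$ will be $\sigma_i$-Lipschitz on $\{\delta\geq10m^2\}$. Stage $i$ will change it by at most $10h_i$, so the total change is at most $m/10$.

Since $c$ is $j$-clear, no center of lower level is within distance $19m^2$ of $(0,0)$ or $(n,0)$. Also $|\phi|\leq4m^2$ where $\delta\leq13m^2$. Hence a center $c'=(c_1',c_2')$ of lower level with $\delta(c_1')<12m^2$ stays at distance at least $m^2$ from the graph of $\phi$. Such centers will satisfy (b) automatically, and we ignore them.

At stage $i$, call an $i$-center $c'$ \emph{near} if $|\phi(c'_1)-c'_2|\leq5h_i$. The abscissas of two near centers differ by more than $6n_i$. Indeed, otherwise their ordinates would differ by at most $16h_i$, contradicting \eqref{eq:sep}. For each near $c'$, add to $\phi$ a bump which equals $10h_i$ for $|x-c'_1|\leq2n_i$, vanishes for $|x-c'_1|\geq3n_i$, and is linear in between. The bumps have disjoint supports, contained in $\{\delta\geq11m^2\}$. So the new function $\tilde\phi$ has Lipschitz constant at most $11\sigma_i\leq\sigma_{i-1}$ on $\{\delta\geq10m^2\}$.

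We claim that every $i$-center $c'$ satisfies
$$|\tilde\phi(x)-c'_2|\geq3h_i\quad\mbox{whenever }|x-c'_1|\leq2n_i.$$
If $c'$ is near, then $\tilde\phi(x)-c'_2\geq(10-5-2)h_i$. If $c'$ is not near and $\tilde\phi(x)=\phi(x)$, then $|\tilde\phi(x)-c_2'|\geq(5-2)h_i$. Otherwise the bump of another center $c''$ is nonzero at $x$. Then $|c'_1-c''_1|\leq5n_i$, so $|c'_2-c''_2|>30h_i$ by \eqref{eq:sep}, while $|\tilde\phi(x)-c''_2|\leq18h_i$. This proves the claim. By \eqref{eq:par}, the later stages change $\phi$ by at most $h_i/2$.

Let $\phi^+$ be the final function, and obtain $\phi^-$ from $-H$ by the same procedure. Both are $1$-Lipschitz, and $\phi^-<0<\phi^+$ on $(0,n)$. For integers $0\leq x<n$, let $K$ occupy the heights from $\lceil\phi^-(x+\frac12)\rceil$ to $\lfloor\phi^+(x+\frac12)\rfloor+1$ in the column $[x,x+1]$. The first and last columns each contain a single square, and the heights change by at most $1$ between consecutive columns. So the counterclockwise boundary satisfies (R1). It lies within vertical distance $2$ of the two graphs, and (a)--(c) follow.
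\end{proof}

We refer to these regions as lenses of level $j$. By (a) and \eqref{eq:par}, the boundary vertices with $n/4\leq x\leq 3n/4$ have $|y|\geq h/5$, and
\begin{equation}\label{eq:box}
c+[-n/4,n/4]\times[-h/5,h/5]\subseteq K\subseteq P_j(c,1).
\end{equation}
By (b) and \eqref{eq:sep}, the walls of all the lenses are pairwise disjoint. A lens strictly inside another one has a lower level.

\begin{lemma}\label{lem:cover}
Almost surely, every finite set lies in some lens.
\end{lemma}

\begin{proof}
Let $A_j$ be the event that $P_j(0,50)$ contains exactly one $j$-active vertex $z$, and that $z\in P_j(0,1/10)$. These events are independent, and their probabilities are bounded below by a positive constant. So almost surely infinitely many of them occur.

Condition on the $j$-active vertices, and suppose that $A_j$ occurs. Then $z$ has at least $h/(1000m^2)\geq\sqrt n$ candidates. The events that these are $j$-clear depend on disjoint sets of vertices. Since $\prod_i(1-p_i)\geq1/2$, each has probability at least $2^{-2(40m^2+1)^2}\geq2^{-4000m^4}$. By \eqref{eq:par}, the probability that no candidate is $j$-clear is at most $e^{-j}$. By the Borel--Cantelli lemma, almost surely there are infinitely many $j$ for which $A_j$ occurs and $z$ yields a $j$-center. By \eqref{eq:box}, its lens contains $[-h/20,h/20]^2$.
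\end{proof}

\subsection{Labelling one lens}
Fix a lens $K$ of level $j$. Call the maximal lenses strictly inside $K$ \emph{obstacles}. They may cover almost all of $K$, so we measure distances with the obstacles collapsed. On the graph formed by the edges contained in $K$, give length $0$ to the edges contained in an obstacle and length $1$ to all others. Let $\rho$ be the resulting path pseudometric. Let $r(v)$ and $r^-(v)$ be the $\rho$-distances from $v$ to the wall of $K$ and to its lower arc.

Let $\Phi(v)=(x(v),y(v))$ be the center of the obstacle containing $v$, or $v$ itself if there is none. Along an edge $\Phi$ changes by at most $2n_{j-1}+1\leq m$, so
\begin{equation}\label{eq:lip}
|\Phi(v)-\Phi(v')|\leq m\,\rho(v,v').
\end{equation}
Near the wall we need an estimate that is independent of $j$. In the rest of this section, $C$ denotes absolute constants.

\begin{lemma}\label{lem:metric}
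Let $vv'$ be an edge of $K$, and let $r=r(v)$. Then $|\Phi(v)-\Phi(v')|\leq4(r+1)^3$. If the line $y=1/2$ separates $\Phi(v)$ from $\Phi(v')$, then $\delta(x(v))$ and $\delta(x(v'))$ are at most $C(r+1)^6$.
\end{lemma}

\begin{proof}
We first claim that $|p-q|\leq2\rho(p,q)^3$ whenever $p$ is on the wall of $K$ and $q\in K$. Take a path from $p$ to $q$ of length $\ell=\rho(p,q)$. It consists of $\ell$ edges of length $1$, each followed by a possibly empty stretch inside a single obstacle. The claim is clear if the path meets no obstacle. Otherwise, let $i$ be the largest level of an obstacle that it meets. Applying Lemma~\ref{lem:shape} (b) to the part of the path up to its first vertex in an obstacle of level $i$, we get
$$h_i\leq\ell(1+n_{i-1})\leq\ell m_i.$$
So $n_i\leq\ell^2$ by \eqref{eq:par}, and $|p-q|\leq\ell(1+n_i)\leq2\ell^3$, as claimed.

Now choose $p=(p_1,p_2)$ on the wall with $\rho(p,v)=r$. Both $\Phi(v)$ and $\Phi(v')$ are within distance $2(r+1)^3$ of $p$, which gives the first assertion. If they are separated by $y=1/2$, then $|p_2|\leq2(r+1)^3$. It remains to check that $\delta(p_1)\leq C(|p_2|+1)^2$, for which we use Lemma~\ref{lem:shape} (a). If $\delta(p_1)\leq6m^2$, then $\delta(p_1)\leq2|p_2|+4$. Otherwise
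$$|p_2|\geq2m^2+\sigma\max\{0,\delta(p_1)-10m^2\}.$$
Since $1/\sigma\leq m$, this gives $\delta(p_1)\leq10m^2+m|p_2|\leq5|p_2|+|p_2|^2$.
\end{proof}

Next we label the wall of $K$. Let $\zeta=\alpha(w_m)=\beta(w_m)$, a positive word of length at most $k$. The starred coordinates of (R4) will be nontrivial only in the columns $[x_s,x_s+1]$, where
$$x_s=\begin{cases}7m^2+sm, & \mbox{if }1\leq s\leq m+1,\\ n/2+(s-k-1)m, & \mbox{if }m+1<s\leq 2k+1+|\zeta|.\end{cases}$$
On the upper arc, the first $k$ of these columns spell $w_m$, and the next one, which starts at $n/2$, carries $(a,1,1)$. The following $k$ columns carry $(t^{-1},1,1)$, and the last $|\zeta|$ columns cancel $\zeta$ letter by letter. On the lower arc, the first $2k+1$ columns spell $t^kat^{-k}$. By Lemma~\ref{lem:words} (a) and Lemma~\ref{lem:shape} (a), rule (R4) holds.

\begin{lemma}\label{lem:psi}
For a suitable absolute constant $C_0$, there is a map $\psi_K$ from the vertices of $K$ to $G$ which is constant on each obstacle, and such that $\psi_K(v)^{-1}\psi_K(v')$ belongs to $E$ for every edge $vv'$ of $K$ and agrees with the above labels on the wall.
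\end{lemma}

\begin{proof}
For an integer $x\in[0,n]$, multiply the labels of the upper arc to the left of $x$. The first $B$-coordinate of the product is $(0,\tau(x))$ if $x\leq n/2$ and $(n,\tau(x))$ if $x>n/2$, for some $\tau(x)$. The two $\F$-coordinates are prefixes of $\zeta$, of lengths $\ell_1(x)$ and $\ell_2(x)$. Note that $\tau(n/2)=k$. Each $\gamma\in\{\tau,\ell_1,\ell_2\}$ takes values in $[0,k]$, and changes by at most $1$ when $x$ changes by at most $m$. So by \eqref{eq:lip}, $\gamma(x(v))$ changes by at most $1$ along an edge.

Moreover, every vertex $v=(x,y)$ of the upper arc satisfies
\begin{equation}\label{eq:room}
\gamma(x)\leq y/m\leq r^-(v).
\end{equation}
The second inequality follows from \eqref{eq:lip}. For the first, note that $\gamma(x)=0$ unless $7m^2\leq x\leq3n/4$. If $7m^2\leq x\leq n/4$, then $\gamma(x)\leq m+1$ and $y\geq2m^2$. If $n/4\leq x\leq3n/4$, then $y\geq h/5\geq km$.

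Let the two $\F$-coordinates of $\psi_K(v)$ be the prefixes of $\zeta$ of lengths $\min\{r^-(v),\ell_i(x(v))\}$, $i=1,2$. They are constant on obstacles and change by at most one letter along an edge. They are trivial on the lower arc, and by \eqref{eq:room} they have the required values on the upper arc.

Let the first $B$-coordinate of $\psi_K(v)$ be $(u(v),M(v))$, where
\begin{align*}
M(v)&=\max\big\{\min\{k,r(v)\},\ \min\{r^-(v),\tau(x(v))\}\big\},\\
\tilde u(v)&=\begin{cases}x(v), & \mbox{if }y(v)\leq0,\\ 0, & \mbox{if }y(v)\geq1\mbox{ and }x(v)\leq n/2,\\ n, & \mbox{if }y(v)\geq1\mbox{ and }x(v)>n/2,\end{cases}\\
u(v)&=2^{M(v)}\big\lfloor2^{-M(v)}\tilde u(v)\big\rfloor.
\end{align*}
This is constant on obstacles. On the lower arc it equals $(x,0)=a^x$. On the upper arc $M=\tau(x)\leq k$ by \eqref{eq:room}, and $u=\tilde u$ because $n=2^k$. So the values on the wall are as required. Also $M$ changes by at most $1$ along an edge.

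We claim that $|\tilde u(v)-\tilde u(v')|\leq C2^{M(v)}$ for every edge $vv'$ of $K$. Since $0\leq\tilde u\leq2^k$, we may assume that $M(v)<k-1$. Then $M(v)\geq r$, where $r=r(v)$. We consider three cases.

Case 1: $y(v),y(v')\leq0$. By Lemma~\ref{lem:metric} the difference is at most $4(r+1)^3\leq C2^r$.

Case 2: Exactly one of $y(v),y(v')$ is positive. At that vertex $|\tilde u-x|=\delta(x)$. So by Lemma~\ref{lem:metric} the difference is at most $C(r+1)^6$, which is $O(2^r)$.

Case 3: $y(v),y(v')\geq1$. Suppose the difference is nonzero. Then $|x(v)-n/2|\leq m$, so $\tau(x(v))\geq k-1$. Also $\Phi(v)$ is at distance at least $h/5\geq km$ from the lower arc, so $r^-(v)\geq k$ by \eqref{eq:lip}. Thus $M(v)\geq k-1$, contrary to our assumption.

This proves the claim. The increment along $vv'$ is
$$\big(2^{-M(v)}(u(v')-u(v)),\ M(v')-M(v)\big).$$
Its first entry lies in $\frac12\Z$, and by the claim it is bounded by an absolute constant. This constant is $C_0$.

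The second $B$-coordinate is defined by the same formulas after reflecting in the line $y=1/2$, which exchanges the two arcs. All the estimates we used hold for both arcs, so the same proof applies.
\end{proof}

\subsection{Assembling the factor}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Take the boundaries of all the lenses as walls. Label an edge $vv'$ by $\psi_K(v)^{-1}\psi_K(v')$, where $K$ is the smallest lens containing it. Color a square by the parity of the sum of the coordinates of $v-c$, where $v$ is its lower left vertex and $c$ is the center of the smallest lens containing it. By Lemma~\ref{lem:cover}, this is almost surely defined everywhere, and it is equivariant.

Rules (R1) and (R4) hold by construction. Two squares sharing an edge that is not a wall edge lie in the same lenses, so (R2) holds. For (R3), let $K$ be the smallest lens containing a square $Q$, and let $e$ be a side of $Q$. If $e$ is an own edge of $K$, then $Q$ reads the increment of $\psi_K$ along $e$. Otherwise $e$ is on the wall of an obstacle of $K$, and $Q$ is its outer square. Then $Q$ reads $1$, which is again the increment of $\psi_K$. So the product around $Q$ is $1$.

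Finally, almost surely some lens, say of level $j$, contains $[-2,2]^2$. The symbol at the origin is determined by this lens and the lenses inside it, together with their centers. All of these have level at most $j$. By Lemma~\ref{lem:shape} (c), they are determined by the inputs in a box whose size depends only on $j$. Hence the factor is finitary.
\end{proof}

\section{Baire measurable solutions versus factors of iid}\label{sec:6}

In this section we prove Theorem~\ref{thm:Y}. It is independent of the preceding sections, and distances are now Euclidean. Write $\partial_if(v)=f(v+e_i)-f(v)$. Our alphabet is the set of $2\times2$ integer matrices with entries in $[-3,3]$. Let $Y$ be the set of labellings $T$ of $\Z^2$ such that the functions
$$D_i=\partial_1T_{i1}+\partial_2T_{i2}\qquad(i=1,2)$$
take only odd values and satisfy $\partial_1D_2=\partial_2D_1$. This is a subshift of finite type.

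\begin{proposition}\label{prop:nofiid}
No invariant probability measure on $Y$ is mixing.
\end{proposition}

\begin{proof}
Let $\mu$ be such a measure, and let $U_1,U_2$ be the shift operators on $L^2(\mu)$. By evaluating at the origin, regard $T_{ij}$ and $D_i$ as elements of $L^2(\mu)$. With $A_i=U_i-1$ we have $D_i=\sum_jA_jT_{ij}$ and $A_1D_2=A_2D_1$. Let $L=A_1^*A_1+A_2^*A_2$.

The operators $A_1,A_2$ are normal and commute. Using their joint spectral measure, let $V_{ij}$ be the operator given by the bounded function $\bar a_ia_j/(|a_1|^2+|a_2|^2)$, taken to be $0$ at the origin. Then $A_lV_{ij}=V_{il}A_j$ and $LV_{il}=A_i^*A_l$. Put $f=\sum_{i,j}V_{ij}T_{ij}$. For $l=1,2$ we get $A_lf=\sum_iV_{il}D_i$, and therefore
$$LA_lf=\sum_iA_i^*A_lD_i=\sum_iA_i^*A_iD_l=LD_l.$$
So $A_lf-D_l$ lies in the kernel of $L$, which consists of the invariant functions. It is also orthogonal to them, being a sum of vectors in the ranges of $A_1$ and $A_2$. Hence $A_lf=D_l$, and the same holds for the real part of $f$. Since $D_l$ is odd, $\exp(\pi\sqrt{-1}\operatorname{Re}f)$ is an eigenfunction of $U_1$ and $U_2$ with eigenvalue $-1$. Thus $\mu$ is not mixing.
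\end{proof}

The restriction to $\Z^2$ of a factor of iid on $\Z^d$ is mixing. So $Y$ admits no factor of iid, and the next proposition completes the proof of Theorem~\ref{thm:Y}.

\begin{proposition}\label{prop:baire}
Every free Borel action of $\Z^2$ on a Polish space has a Baire measurable equivariant map into $Y$.
\end{proposition}

\begin{proof}
Let $s_0=0$, and for $j\geq1$ let
$$r_j=4s_{j-1}+4+\sum_{1\leq i<j}r_i,\qquad s_j=2^{j+1}r_j.$$
We begin with a standard category argument (compare \cite{CM}). A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite{KST}. So for each $j$ there is a finite Borel partition of the space into sets that are $10s_j$-separated within each orbit. Consider the compact space of all sequences $(C_j)$ choosing one set from each partition. For a fixed point $x$, comeagerly many sequences have the property that every point of the orbit of $x$ lies in infinitely many $C_j$. By the Kuratowski--Ulam theorem, one sequence $(C_j)$ has this property for all $x$ in a comeager invariant Borel set.

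We identify an orbit in this set with $\Z^2$ and construct a point of $Y$ on it. The construction will be Borel and independent of the choice of origin. The remaining orbits form a meager set and may be labelled by arbitrary points of $Y$.

\emph{The pieces.} Let $\Omega_0=\varnothing$, and let $\Omega_j$ be the set of vertices within distance $s_i+5$ of $C_i$ for some $i\leq j$. By induction, each component of $\Omega_j$ is a component of $\Omega_{j-1}$ or lies within distance $s_j+6+4s_{j-1}\leq2s_j$ of a point of $C_j$. So its diameter is at most $4s_j$.

For $z\in C_j$, add the vertices within distance $2$ of $z$ to $\Omega_{j-1}$, and let $K$ be the component of $z$ in the resulting set. We call $K$ a \emph{piece} of level $j$ with center $z_K=z$. It lies within distance $4s_{j-1}+3$ of $z$. Pieces of the same level are disjoint. If $K$ meets a piece of lower level, then it contains that piece and all its neighbors. Thus the pieces containing a vertex $v$ form an infinite chain, and we let $K(v)$ be the smallest one. Each piece $K$ has a next larger piece $K^+$.

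\emph{Collapsing the smaller pieces.} Define $\pi_j\colon\mathbb{R}^2\to\mathbb{R}^2$ as follows. Around each $z\in C_j$, it sends the ball of radius $r_j$ to $z$, and it stretches the annulus between the radii $r_j$ and $s_j$, linearly along each ray, over the ball of radius $s_j$. Elsewhere it is the identity. It moves points by at most $r_j$ and has Lipschitz constant at most $(1-2^{-j-1})^{-1}$. Hence $\Pi_j=\pi_j\circ\cdots\circ\pi_1$ is $2$-Lipschitz; let $\Pi_0$ be the identity. By the choice of $r_i$, if $K$ has level $i\leq j$, then $\Pi_j$ is constant on $K$ together with its neighbors.

For a piece $K$ of level $j$, let $(\phi_1,\phi_2)$ be the coordinatewise integer part of $\Pi_{j-1}$ on $\Z^2$, and let
$$S=\begin{pmatrix}\partial_2\phi_2&-\partial_1\phi_2\\-\partial_2\phi_1&\partial_1\phi_1\end{pmatrix},\qquad S^K=1_KS.$$
The entries of $S^K$ lie in $[-2,2]$, and $S^K(v)=0$ unless $K=K(v)$. We claim that
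\begin{equation}\label{eq:div}
\partial_1S^K_{i1}+\partial_2S^K_{i2}=\partial_i1_K.
\end{equation}
We have $\partial_1S_{i1}+\partial_2S_{i2}=0$ identically. So both sides vanish at $v$ if $v$, $v+e_1$ and $v+e_2$ are all inside $K$ or all outside $K$. Otherwise, one of these three vertices is outside $K$ and adjacent to $K$, and hence is not in $\Omega_{j-1}$. The map $\Pi_{j-1}$ is the identity within distance $5$ of that vertex. So $S$ is the identity matrix $I$ at all three vertices, and \eqref{eq:div} follows.

\emph{The labelling.} Let $\operatorname{par}(v)\in\{0,1\}$ be the parity of $v_1+v_2$. Put
$$b(v)=\operatorname{par}(v-z_{K(v)}),\qquad\varepsilon_K=\operatorname{par}(z_K-z_{K^+}),\qquad T=bI+\sum_K\varepsilon_KS^K.$$
At each vertex at most one term of the sum is nonzero, so the entries of $T$ lie in $[-3,3]$. By \eqref{eq:div},
$$D_i=\partial_ib+\sum_K\varepsilon_K\partial_i1_K,$$
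and this sum is finite at each vertex. Hence $\partial_1D_2=\partial_2D_1$.

Finally, choose a piece $K^*$ containing $v$ and $v+e_i$. Every piece containing exactly one of these vertices is strictly inside $K^*$. So $D_i(v)=\partial_i\chi(v)$, where $\chi=b+\sum_{K\subsetneq K^*}\varepsilon_K1_K$. For $v'\in K^*$ the parities telescope along the chain of pieces containing $v'$, and give $\chi(v')\equiv\operatorname{par}(v'-z_{K^*})\pmod 2$. Thus $D_i(v)$ is odd, and $T\in Y$.
\end{proof}

\end{document}
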